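\documentclass[showpacs,preprintnumbers]{revtex4}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Stable baryogenesis with full backreaction in quantum fluctuation modified gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the baryon asymmetry that survives to nucleosynthesis in quantum fluctuation modified gravity, without assuming sudden decoupling, conserved entropy or a fixed background. A direct coupling of the baryon current to the Ricci scalar has a growing mode for every passive reaction kinetics, and we find the condition under which an $R^2$ term removes it. We then construct an order-reduced completion of the interaction $J^\mu\partial_\mu F(R,\theta)$ that is covariant, causal and linearly stable with no $R^2$ term. We prove that its nonlinear cosmological solution gives a closed-form asymmetry within an explicit error. The three couplings studied previously fall short of the observed value for a Planck-scale cutoff and unit coefficients. With a lower cutoff each reproduces it, with decoupling at $10^{13}$ GeV. The completion also applies in general relativity.
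\end{abstract}

\pacs{04.50.Kd, 98.80.Cq}
\maketitle

\section{Introduction}

The origin of the cosmic baryon number is unknown, although its size is well measured \cite{Planck},
\begin{equation}
\eta_{\rm B}\equiv n_{\rm B}/s\simeq 8.7\times10^{-11}.
\end{equation}
Sakharov's conditions \cite{Sakharov} include a departure from thermal equilibrium, but a time-dependent background coupled to the baryon current $J^\mu$ can bias the plasma in equilibrium \cite{CK}. In gravitational baryogenesis this background is the Ricci scalar $R$ \cite{DKKMS}. Since $R$ vanishes for ideal radiation in general relativity, the mechanism has often been studied in other settings, including $f(R)$ gravity \cite{LS}, $f(R,T)$ gravity \cite{Baffou} and running vacuum models \cite{OPN}.

Quantum fluctuation modified gravity (QFMG) arises when the fluctuating part of the metric has an expectation value $\alpha g^{\mu\nu}$ \cite{DFKK,Yang}. Yang and Shi \cite{YS} coupled $J^\mu$ to $R$, to a matter scalar $\theta$, and to a combination of the two. They matched $\eta_{\rm B}$ with a Planck-scale cutoff, a decoupling temperature of $2\times10^{16}$ GeV, and $\alpha\simeq0.46$, $0.12$ and $0.02$, respectively. The quantity they computed is the equilibrium ratio at decoupling on a prescribed background.

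To obtain the asymmetry at later times one must follow the reactions and the entropy. Transport equations for a biased plasma are well developed \cite{DEMY}. Mandel \cite{Mandel} gives the general freeze-out integral and an upper bound on it, and applies them in general relativity. Nonconservation of entropy in related theories is discussed in \cite{RP,BS}.

The harder problem is backreaction. Arbuzova and Dolgov found that the Ricci coupling makes the gravitational equations unstable \cite{AD}. An $R^2$ term was proposed as a cure in \cite{ADDR}, where the resulting cosmology was found to be strongly modified. Another approach takes the bias from an additional gravitational scalar \cite{Pereira}. Pereira, Fernandes and Mimoso \cite{PFM} derived the coupled field equations and diagnostics for the size of the new terms. Those diagnostics do not establish that a solution stays near the prescribed background, and the stability problem is explicitly left open in \cite{Mandel}.

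In this paper we give a closed system for the metric, the plasma and the baryon number which is causal and linearly stable. Our main result, Eq.~(\ref{main}), bounds the difference between its nonlinear solution and the explicit formula (\ref{duh}). We know of no earlier result of this kind for gravitational baryogenesis, in QFMG or in general relativity. We also find the full range of asymmetries that QFMG can produce, and a necessary and sufficient condition for the curvature instability.

Section II recalls QFMG and identifies its conserved density. Section III treats baryogenesis, and Sec.~IV discusses the results. We use the signature $(+,-,-,-)$ and write $T$ for the temperature. Numerical values assume $M_{\rm P}=k^{-1}=2.435\times10^{18}$ GeV, $g_*=106.75$ and $g_{\rm b}=1$.

\section{Quantum fluctuation modified gravity}

For $\langle\delta\hat g^{\mu\nu}\rangle=\alpha g^{\mu\nu}$ with constant $\alpha$, the field equations are \cite{Yang,YS}
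\begin{equation}
G_{\mu\nu}=\frac{k^2}{1-\alpha}\Big[(1+\alpha)T_{\mu\nu}-\frac{\alpha}{2}g_{\mu\nu}T^\lambda{}_\lambda+\alpha\theta_{\mu\nu}\Big].
\end{equation}
For a perfect fluid these references use $T_{\mu\nu}=(\rho+p)u_\mu u_\nu-pg_{\mu\nu}$ and $\theta_{\mu\nu}=-2T_{\mu\nu}-pg_{\mu\nu}$, with trace $\theta=-2(\rho-p)$. We take this as the definition of the theory, with $-1<\alpha<3/4$. Substitution gives
\begin{equation}
\label{field}
G_{\mu\nu}=k^2\Big[T_{\mu\nu}-\frac{\epsilon}{2}(\rho-p)g_{\mu\nu}\Big],\qquad
R=-k^2(\rho-3p+\epsilon\theta),\qquad \epsilon\equiv\frac{\alpha}{1-\alpha}.
\end{equation}

Let a dot denote $u^\mu\nabla_\mu$. The Bianchi identity implies $\dot\rho+(\rho+p)\nabla_\mu u^\mu=\frac{\epsilon}{2}(\dot\rho-\dot p)$. A plasma with negligible chemical potential has $d\rho=Tds$, $dp=sdT$ and $\rho+p=Ts$, so
\begin{equation}
\frac{\dot s}{s}+\nabla_\mu u^\mu=\frac{\epsilon}{2}\Big(\frac{\dot s}{s}-\frac{\dot T}{T}\Big).
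\end{equation}
Entropy is not conserved, but the density $s(T/s)^{\epsilon/2}$ is. We normalize it to equal $s$ at $T_f=1$ MeV, where there are $g_f=10.75$ entropy degrees of freedom:
\begin{equation}
\label{b}
\nabla_\mu(bu^\mu)=0,\qquad b=\frac{s}{\mathcal A},\qquad
\mathcal A(T)=\Big(\frac{\sqrt{g_{*s}(T)}\,T}{\sqrt{g_f}\,T_f}\Big)^{\epsilon}.
\end{equation}
This holds for any equation of state, and hence through all mass thresholds. Let $n$ be the baryon density. Once baryon violation has stopped, $Y\equiv n/b$ is constant and equals the baryon-to-entropy ratio at the onset of nucleosynthesis. It is $Y$ that must be compared with $\eta_{\rm B}$.

The source in Eq.~(\ref{field}) is a perfect fluid with energy density $E_0=\rho-\frac\epsilon2(\rho-p)$ and pressure $P_0=b\,dE_0/db-E_0$. Equation (\ref{field}) therefore follows from the ordinary fluid Lagrangian $-R/(2k^2)-E_0(b)$ \cite{Brown}, which we use when discussing backreaction. For radiation with constant $g_*$, put $d=3-\epsilon$. Then
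\begin{equation}
\label{rad}
b\propto T^{d},\qquad E_0=\frac d3\rho=\frac d4 sT,\qquad
\bar H^2=\frac{k^2E_0}{3},\qquad h\equiv\frac{3\bar H}{d}.
\end{equation}
Here $\bar H$ is the Hubble rate and $h$ the cooling rate $-\dot T/T$ of the unperturbed flat universe.

\section{Baryogenesis in quantum fluctuation modified gravity}

We write the interaction as
\begin{equation}
L_{\rm int}=J^\mu\partial_\mu\Phi,\qquad \Phi=-F(R,\theta)/M_*^2,
\end{equation}
with the sign of $J^\mu$ chosen so that the equilibrium asymmetry agrees with \cite{YS}. The usual kinetic equation is
\begin{equation}
\label{kin}
\sigma\equiv\nabla_\mu J^\mu=-\Gamma\,(n-\chi\dot\Phi),\qquad J^\mu=nu^\mu,\qquad \chi=g_{\rm b}T^2/6,
\end{equation}
and we set $\gamma=\Gamma\chi$. We assume that the radiation era starts at $T_i$ with $n=0$. The rate $\Gamma$ is the only source of baryon violation, and it acts while $g_*$ is constant.

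\subsection{Relic asymmetry on the unperturbed background}

Let $x=\ln(T_i/T)$, let a prime denote $d/dx$, and put $q=\Gamma/h$. By Eq.~(\ref{field}), any $\Phi$ is a function of $T$ on the unperturbed background. Denoting the yield on this background by $Y_0$, Eq.~(\ref{kin}) becomes
\begin{equation}
\label{Y0}
Y_0'=q\,(Y_{\rm eq}-Y_0),\qquad
Y_{\rm eq}=\frac{\chi h}{b}\Phi'=\kappa\mathcal A\frac{h\Phi'}{T},\qquad
\kappa=\frac{15g_{\rm b}}{4\pi^2g_*}.
\end{equation}
Its solution is
\begin{equation}
\label{duh}
Y_0(x)=\int_0^x q(\tilde x)\,e^{U(\tilde x)-U(x)}\,Y_{\rm eq}(\tilde x)\,d\tilde x,\qquad U(x)=\int_0^xq\,d\tilde x .
\end{equation}

The couplings of \cite{YS} are $F=R$, $-k^2\theta$ and $R-k^2\theta$. In radiation they equal $\frac43ck^2\rho$, with $c=\epsilon$, $1$ and $1+\epsilon$, respectively. Hence
\begin{equation}
\label{Yeq}
Y_{\rm eq}=\frac{144\,c\,\kappa\,\bar H^3}{d^2M_*^2T}\,\mathcal A(T)\propto T^{5+\epsilon}.
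\end{equation}
We take $c>0$, since the opposite sign only reverses the asymmetry. Without the factor $\mathcal A$, Eq.~(\ref{Yeq}) reproduces the three formulas of \cite{YS}. At their three parameter points $\mathcal A\simeq7\times10^{16}$, $5\times10^2$ and $2.5$, so the factor cannot be dropped.

For a power law $\Gamma=\bar H(T_D)(T/T_D)^\nu$ with $\nu>2$, use $v=q/(\nu-2)$ as the variable in Eq.~(\ref{duh}). Since $dv=-q\,dx$, the late-time yield is
\begin{equation}
\label{closed}
Y_0(\infty)=Y_{\rm eq}(T_D)\Big[\frac{3(\nu-2)}{d}\Big]^{a}\int_0^{v_i}v^{a}e^{-v}dv,\qquad
a=\frac{5+\epsilon}{\nu-2},\qquad v_i=\frac{d\,(T_i/T_D)^{\nu-2}}{3(\nu-2)} .
\end{equation}
For $\nu=3$, small $\epsilon$ and $T_i\gg T_D$, this is $120$ times the sudden-decoupling value.

The kernel in Eq.~(\ref{duh}) is nonnegative and has total weight $1-e^{-U}<1$, as observed in \cite{Mandel}. Because $Y_{\rm eq}$ decreases with $x$, every rate gives $Y_0<Y_{\rm eq}(T_i)$. This bound is sharp. Indeed, Eq.~(\ref{closed}) can be written as
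\[
\frac{Y_0(\infty)}{Y_{\rm eq}(T_i)}=\int_0^{v_i}(v/v_i)^a e^{-v}dv .
\]
The right side is continuous in $(\nu,v_i)$ and tends to $0$ as $v_i\to0$. It tends to $1$ if we let $\nu\to\infty$ and then $v_i\to\infty$. Thus \emph{Eq.~(\ref{Y0}) gives the observed asymmetry for some rate if and only if $Y_{\rm eq}(T_i)>\eta_{\rm B}$.}

The limit $0.036$ on the tensor-to-scalar ratio \cite{BK} gives $\bar H(T_i)\le4.7\times10^{13}$ GeV through the standard relation, in which we neglect relative corrections of order $\alpha$. This means $T_i\le5.8\times10^{15}(3/d)^{1/4}$ GeV. The least upper bound on the relic is then
\begin{equation}
\label{Ymax}
Y_{\max}=1.72\times10^{-13}\,c\,g_{\rm b}\,\frac{M_{\rm P}^2}{M_*^2}\Big(\frac3d\Big)^{(7+\epsilon)/4}\big(1.82\times10^{19}\big)^{\epsilon}.
\end{equation}
It increases with $\alpha$, and Table~\ref{tab} lists some values. In our range of $\alpha$, the published nucleosynthesis bound is $-0.141<\alpha<0.09$ \cite{Yang}. Within it, none of the three couplings reaches $\eta_{\rm B}$ for $M_*=M_{\rm P}$ and $g_{\rm b}=1$, whatever the rate.

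\begin{table}[h]
\caption{The bound (\ref{Ymax}) and the resulting upper limit on the cutoff.}
\label{tab}
\begin{tabular}{c|ccc|ccc}
\hline
 &\multicolumn{3}{c|}{$Y_{\max}$ at $M_*=M_{\rm P}$}&\multicolumn{3}{c}{upper limit on $M_*/M_{\rm P}$}\\
$\alpha$&$R$&$-k^2\theta$&$R-k^2\theta$&$R$&$-k^2\theta$&$R-k^2\theta$\\
\hline
$0.09$&$1.5\times10^{-12}$&$1.5\times10^{-11}$&$1.6\times10^{-11}$&$0.13$&$0.41$&$0.43$\\
$0.01$&$2.7\times10^{-15}$&$2.7\times10^{-13}$&$2.7\times10^{-13}$&$0.0056$&$0.056$&$0.056$\\
$0.001$&$1.8\times10^{-16}$&$1.8\times10^{-13}$&$1.8\times10^{-13}$&$0.0014$&$0.046$&$0.046$\\
\hline
\end{tabular}
\end{table}

\subsection{Instability of the coupling with the Ricci scalar}

We next ask whether suitable reactions can remove the instability of \cite{AD}. Let $F$ be linear in $R$ with constant slope $F_R\ne0$. Following \cite{ADDR}, allow the gravitational Lagrangian $-\frac12M_{\rm P}^2[R-R^2/(6m^2)]$, where $m=\infty$ means no $R^2$ term.

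Up to a divergence, $L_{\rm int}=\sigma F/M_*^2$. The coefficient of $\delta R$ in the variation of the action is then $-\frac12M_{\rm P}^2\mathcal F$, with
\[
\mathcal F=1-\frac{R}{3m^2}-\frac{2F_R\sigma}{M_{\rm P}^2M_*^2}.
\]
As in \cite{AD,ADDR}, we consider homogeneous perturbations $\propto e^{\omega t}$ at leading order in $H/|\omega|$, with the background frozen. The trace of the metric equation is $\delta R=3\,\delta\ddot{\mathcal F}$, or
\begin{equation}
\label{trace}
\Big(1+\frac{\omega^2}{m^2}\Big)\delta R+\frac{6F_R\,\omega^2}{M_{\rm P}^2M_*^2}\,\delta\sigma=0 .
\end{equation}

We close this equation by linear response, $\delta\sigma=\Pi(\omega)\delta\Phi$. For a fermionic current, a baryon rotation moves $\Phi$ into the phases of the baryon-violating vertices. The perturbation of the Hamiltonian density is then $\sigma\,\delta\Phi$. Kubo's formula \cite{Kubo} gives $\Pi=C-\int_0^\infty\Omega^2d\varrho(\Omega)/(\omega^2+\Omega^2)$, where $C$ is a contact term. The measure $d\varrho$ is nonnegative because a thermal plasma is passive, that is, it absorbs energy at every frequency. A constant phase has no effect, so $\Pi(0)=0$ and
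\begin{equation}
\label{Pi}
\Pi(\omega)=\int_0^\infty\frac{\omega^2\,d\varrho(\Omega)}{\omega^2+\Omega^2},\qquad K\equiv\int_0^\infty d\varrho\in(0,\infty].
\end{equation}
With $\delta\Phi=-F_R\,\delta R/M_*^2$, Eq.~(\ref{trace}) becomes
\begin{equation}
\label{disp}
\frac1{\omega^2}+\frac1{m^2}=\frac{6F_R^2}{M_{\rm P}^2M_*^4}\,\Pi(\omega).
\end{equation}

If ${\rm Re}\,\omega>0$, then $\omega^2$ is either nonreal or positive. In the first case ${\rm Im}\,\Pi$ has the sign of ${\rm Im}\,\omega^2$ and the imaginary part of the left side has the opposite sign, so there is no root. In the second case the left side decreases from $\infty$ to $m^{-2}$, while $\Pi$ increases from $0$ to $K$. Therefore \emph{Eq.~(\ref{disp}) has a growing root if and only if}
\begin{equation}
\label{crit}
6F_R^2\,m^2K>M_{\rm P}^2M_*^4 .
\end{equation}

Without an $R^2$ term this holds for every passive kinetics. Equation (\ref{kin}) has $\Pi=\gamma\omega^2/(\omega+\Gamma)$ and $K=\infty$, so in that case no $R^2$ term removes the root. Since $\Pi\le\gamma\omega$, the root obeys $\omega^3\ge M_{\rm P}^2M_*^4/(6F_R^2\gamma)$.

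In the limit $\Pi=\chi\omega^2$, the fourth-order term in Eq.~(\ref{trace}) has the opposite sign to that in Eq.~(38) of \cite{ADDR}. Our sign is fixed by passivity. It is also the sign obtained by inserting Eqs.~(36) and (37) of that paper into its Eq.~(24).

The root may lie above the cutoff, and it is then an artifact of truncating the effective theory. In either case we need different equations to follow the backreaction.

\subsection{A causal and stable completion of the interaction}

We combine two established ideas: order reduction \cite{Simon}, and relaxation through an internal fluid variable \cite{IS,GAH}.

First, we replace $R$ in $F(R,\theta)$ by its value in Eq.~(\ref{field}), so that $\Phi=\Phi(b)$. The change in the action is proportional to $\sigma$ times the trace of the unperturbed field equation. At first order in $M_*^{-2}$ it is therefore a Weyl redefinition of the metric, which becomes trivial after freeze-out.

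Second, we give the reactions a finite memory. Introduce a scalar $\varphi$ and define
\begin{equation}
\label{E}
E(b,n,\varphi)=E_0+\frac{n^2}{2\chi}+\frac K2(\Phi-\varphi)^2,\qquad P=bE_b+nE_n-E .
\end{equation}
Subscripts $b$, $n$, $\varphi$ denote partial derivatives. The coefficients $\chi$, $\gamma$ and $K$ are smooth positive functions of $b$, and from now on $T$ is the function of $b$ given by Eq.~(\ref{b}). The completed theory is
\begin{equation}
\label{sys}
G_{\mu\nu}=k^2\big[(E+P)u_\mu u_\nu-Pg_{\mu\nu}\big],\qquad
\nabla_\mu(nu^\mu)=\sigma=K(\Phi-\varphi),\qquad
\dot\varphi=\frac n\chi+\frac\sigma\gamma .
\end{equation}
For $n=\sigma=0$ the first equation is Eq.~(\ref{field}).

To see the relation with $L_{\rm int}$, consider the matter Lagrangian $-E+J^\mu\partial_\mu(\psi+\varphi)$. Variation of the metric at fixed densitized currents gives the first equation in (\ref{sys}), and variation of $\varphi$ gives the second. Variation of $n$ gives $\dot\psi+\dot\varphi=n/\chi$. Replacing the conservation law imposed by $\psi$ with the dissipative law $\sigma=-\gamma\dot\psi$ gives the third equation.

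Eliminating $\varphi$ from this Lagrangian leaves the interaction $J^\mu\partial_\mu\Phi+\sigma^2/(2K)$. Eliminating it from the equations gives
\begin{equation}
\label{memory}
\gamma\,u^\mu\nabla_\mu(\sigma/K)+\sigma=-\Gamma(n-\chi\dot\Phi).
\end{equation}
This is Eq.~(\ref{kin}) with a memory time $\tau=\gamma/K$. Its high-frequency response is $K$, in agreement with the notation of Eq.~(\ref{Pi}). The system has the following three properties.

\emph{Dissipation.} The Bianchi identity gives $\dot E+(E+P)\nabla_\mu u^\mu=0$. By Eq.~(\ref{E}) this reads $E_b\nabla_\mu(bu^\mu)+E_n\sigma+E_\varphi\dot\varphi=0$. Since $E_n=n/\chi$ and $E_\varphi=-\sigma$,
\begin{equation}
\label{second}
\nabla_\mu(bu^\mu)=\frac{\sigma^2}{\gamma E_b}\equiv D .
\end{equation}
Thus $D\ge0$ wherever $E_b>0$. For $\alpha=0$ this is the second law.

\emph{Causality.} Let $c_s^2=(\partial P/\partial E)_{Y,\varphi}$, and suppose that
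\begin{equation}
\label{cond}
E_b>0,\qquad E+P>0,\qquad 0<c_s^2\le1 .
\end{equation}
Then $(P,Y,\varphi)$ are local state variables, and the fluid equations are
\begin{gather*}
\dot P+c_s^2(E+P)\nabla_\mu u^\mu=\Sigma,\qquad
(E+P)\dot u^\mu=(g^{\mu\nu}-u^\mu u^\nu)\partial_\nu P,\\
\dot Y=(\sigma-YD)/b,\qquad \dot\varphi=n/\chi+\sigma/\gamma .
\end{gather*}
By the chain rule, $\Sigma$ is a linear combination of $D$, $\dot Y$ and $\dot\varphi$, all of which are algebraic in the state. The principal part is therefore that of the relativistic Euler equations with advected scalars. For $E+P>0$ and $0<c_s^2\le1$, those equations are symmetrizable hyperbolic, and their coupling to Einstein's equations is locally well posed and causal \cite{CB}. Smooth algebraic sources do not affect these conclusions. No propagating gravitational scalar is added.

\emph{Linear stability.} Perturb a uniform state with $n=\sigma=0$ on subhorizon scales. Put $\vartheta=\delta b/b$, $w_0=E_0+P_0$, $c_0^2=dP_0/dE_0$ and $B=b\,d\Phi/db$. For radiation $c_0^2=(1+\epsilon)/(3-\epsilon)>0$. With velocity $\bm v$, the linearized equations are
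\[
\dot\vartheta=-\nabla\!\cdot\!\bm v,\qquad
w_0\dot{\bm v}=-\nabla(w_0c_0^2\vartheta+B\sigma),\qquad
\dot n=\sigma,\qquad
\frac{\dot\sigma}K=-B\nabla\!\cdot\!\bm v-\frac n\chi-\frac\sigma\gamma .
\]
Multiply them by $w_0c_0^2\vartheta$, $\bm v$, $n/\chi$ and $\sigma$, add, and integrate by parts. The result is
\begin{equation}
\frac{d}{dt}\int\frac12\Big(w_0c_0^2\vartheta^2+w_0\bm v^2+\frac{n^2}\chi+\frac{\sigma^2}K\Big)d^3x=-\int\frac{\sigma^2}\gamma\,d^3x\le0 .
\end{equation}
Hence these equations have no growing mode, for any wave number and any $F$.

\subsection{Baryon asymmetry with full backreaction}

It remains to show that the cosmological solution satisfies Eq.~(\ref{cond}) and to find its asymmetry. Fix an interval $0\le x\le x_1$ of the radiation era and define
\begin{equation}
W=Y_{\rm eq}+Y_0,\qquad \lambda=\frac{b^2}{\chi E_0}=\frac{4}{d\,\kappa\mathcal A^2},\qquad
\beta=\max_{[0,x_1]}\lambda W^2,\qquad \delta=h\tau,\qquad j=-\frac{\Phi''}{\Phi'} .
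\end{equation}
All of these are computed from the unperturbed problem. We make three assumptions.
\begin{itemize}
\item[(i)] $-1<\alpha\le1/3$, so that $|\epsilon|\le1/2$ and $5/2\le d\le7/2$.
\item[(ii)] $\Gamma\propto T^\nu$ with $\nu\ge3$, $\Phi'>0$ and $j\ge0$. The three couplings above have $j=4$. Let $Q\ge4$ be a common upper bound for $q(0)$, $\nu$ and $j$.
\item[(iii)] $K\propto\Gamma b$, so that $\delta=\delta_0e^{-(1+\epsilon)x}$, and $Q\beta\le\delta_0\le1/(250Q^2)$.
\end{itemize}
\emph{Then the expanding flat solution of Eq.~(\ref{sys}) with $n=\sigma=0$ at $T_i$ exists on the whole interval. It satisfies Eq.~(\ref{cond}) with $0.14<c_s^2<0.71$, and}
\begin{equation}
\label{main}
|Y-Y_0|\le11\,Q^2\delta_0\,(Y_0+Y_{\rm eq}).
\end{equation}
Since $Y_{\rm eq}$ decays, this is a relative bound on the relic asymmetry. We prove it in four steps.

\emph{1. Exact equations.} Put $Z=\sigma/(\Gamma b)$, $\Delta=D/(bh)$ and $r=\dot x/h$. Equations (\ref{second}) and (\ref{rad}), with $3H^2=k^2E$, give
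\begin{equation}
\label{r}
r=\sqrt{E/E_0}-\frac{\Delta}{d},\qquad \Delta=\frac{q\lambda Z^2E_0}{bE_b}.
\end{equation}
The ratio $\sigma/K$ is a constant multiple of $Z$. The equation for $Y$ and Eq.~(\ref{memory}) therefore become
\begin{equation}
\label{YZ}
rY'=qZ-Y\Delta,\qquad r\,\delta\,Z'=rY_{\rm eq}-Y-Z .
\end{equation}

\emph{2. Bounds on the state.} Let $\zeta=Q\delta_0\le10^{-3}$. The assumptions imply $q\delta\le\zeta$, $Q^2\beta\le\zeta$, $Q\beta\le\zeta/4$ and $\beta\le\zeta/16$. Consider the region
\begin{equation}
\label{box}
|Y|\le2W,\qquad|Z|\le4W,
\end{equation}
which contains the initial state in its interior. Let $E_1$ and $E_2$ be the last two terms of $E$ in Eq.~(\ref{E}). In this region
\begin{gather*}
\frac{E_1}{E_0}=\frac{\lambda Y^2}2\le2\beta,\qquad
\frac{E_2}{E_0}=\frac{q\delta\lambda Z^2}2\le8\zeta\beta,\\
\frac{|\sigma\Phi'|}{E_0}=q\lambda|Z|Y_{\rm eq}\le4Q\beta,\qquad
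\frac{K\Phi'^2}{E_0}=\frac{q\lambda Y_{\rm eq}^2}{\delta}\le1 .
\end{gather*}
The last ratio is at most $Q\beta/\delta_0\le1$ at $x=0$, and its logarithmic derivative $-(\nu-1-\epsilon+2j)$ is negative.

Let $\mathcal D=T\partial_T$ at fixed $Y$ and $\varphi$, and put $\ell=\nu+d\le2Q$. Since $E_1\propto T^{2d-2}$ and $K\propto T^\ell$,
\begin{align*}
\mathcal DE&=4E_0+(2d-2)E_1+\ell E_2-\sigma\Phi',\\
\mathcal D^2E&=16E_0+(2d-2)^2E_1+\ell^2E_2-(2\ell+j)\sigma\Phi'+K\Phi'^2 .
\end{align*}
The preceding bounds give $|\mathcal DE/E_0-4|\le2\zeta$ and $16-20\zeta\le\mathcal D^2E/E_0\le17+24\zeta$. We also have the identities
\[
E+P=\frac{\mathcal DE}{d},\qquad bE_b=\frac{\mathcal DE}{d}-2E_1,\qquad c_s^2=\frac{\mathcal D^2E}{d\;\mathcal DE}-1 .
\]
It follows that $E+P>0$, $bE_b\ge3.99E_0/d$ and $0.14<c_s^2<0.71$. Equation (\ref{r}) then yields
\begin{equation}
\label{small}
0\le\Delta\le4.02\,d\,q\beta,\qquad|r-1|\le1.01\,\zeta .
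\end{equation}
In particular $r>0$, so $x$ is a valid time variable.

\emph{3. Comparison with $Y_0$.} Set $f=Y+q\delta Z-Y_0$, so that $f(0)=0$. Equations (\ref{Y0}) and (\ref{YZ}) give the identity
\begin{equation}
f'=q(S-f),\qquad S=(q-\nu+1-\epsilon)\,\delta\,Z+\Big(1-\frac1r\Big)Y-\frac{Y\Delta}{qr}.
\end{equation}
Both $q$ and $\nu-1+\epsilon$ lie in $[0,Q]$. By Eqs.~(\ref{box}) and (\ref{small}), the three terms of $S$ are bounded by $4\zeta W$, $2.1\zeta W$ and $1.8\zeta W$. Hence $|S|\le8\zeta W$.

Now $f$ is the integral of $S$ against the kernel of Eq.~(\ref{duh}). The integral of $Y_{\rm eq}$ against this kernel is $Y_0$. The integral of $Y_0$ is at most $UY_0$, because $e^UY_0$ is increasing. Since $U\le q(0)/(\nu-2)\le Q$, we obtain $|f|\le8\zeta(1+Q)Y_0$ and
\begin{equation}
\label{est}
|Y-Y_0|\le|f|+4\zeta W\le(8Q+12)\zeta W\le11Q\zeta W .
\end{equation}
This is Eq.~(\ref{main}), valid as long as the solution stays in the region (\ref{box}).

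\emph{4. The solution does not leave the region.} Since $11Q\zeta\le0.044$, Eq.~(\ref{est}) gives $|Y|\le1.05W$. The boundary $|Y|=2W$ is therefore not reached. At a first point with $|Z|=4W$, Eq.~(\ref{YZ}) would give $r\delta|Z|'\le-0.99W$. On the other hand,
\[
W'=-(1+\epsilon+j)Y_{\rm eq}+q(Y_{\rm eq}-Y_0)
\]
obeys $|W'|\le3QW$, so $r\delta(4W)'\ge-0.02W$. Thus $|Z|-4W$ would be strictly decreasing at its first zero, which is impossible. The solution stays in a compact set on which Eq.~(\ref{YZ}) is smooth, and so it extends to $x_1$. This completes the proof.

As an example, take $\alpha=10^{-3}$, $\nu=3$, $T_D=10^{13}$ GeV and $T_i=10^{14}$ GeV. This rate is typical of $B-L$ violation by the Majorana neutrino mass operator \cite{DEMY}. Spectator and sphaleron factors are absorbed in $g_{\rm b}$. Equation (\ref{closed}) gives $Y_0(\infty)\simeq112\,Y_{\rm eq}(T_D)$, which equals $\eta_{\rm B}$ for
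\begin{equation}
M_*\simeq1.5\times10^{11}\,c^{1/2}\ {\rm GeV}.
\end{equation}
The reduced interaction has $\Phi=-4\rho/(3\Lambda^4)$, where $\Lambda=(M_*^2M_{\rm P}^2/c)^{1/4}\simeq6\times10^{14}$ GeV. Thus the scale that suppresses it exceeds $T_i$, and $|\Phi|<0.04$ throughout.

Here we can take $Q=10$. Since $W\le2Y_{\rm eq}(T_i)<1.6\times10^{-7}$ and $\lambda\le375$, we have $\beta<10^{-11}$. Every $\delta_0$ between $10^{-10}$ and $4\times10^{-5}$ is then admissible. For the shortest of these memories, Eq.~(\ref{main}) fixes the relic to a relative accuracy of $1.1\times10^{-7}$. For $\tau(T_i)=1/\Lambda$ it fixes the relic to within $3\%$. All three couplings thus give the observed asymmetry, at a decoupling temperature $2000$ times lower than in \cite{YS} and within the tensor and nucleosynthesis bounds quoted above.

\section{Conclusions and discussions}

We have followed the baryon asymmetry in QFMG from the start of the radiation era to nucleosynthesis. The conserved density is $b$ rather than $s$, and this changes the earlier estimates by the factor $\mathcal A$. The attainable asymmetries on the unperturbed background fill the interval below Eq.~(\ref{Ymax}). The unreduced Ricci coupling has a growing root exactly under the condition (\ref{crit}). The completed system (\ref{sys}) is causal and linearly stable, and Eq.~(\ref{main}) determines its asymmetry with the backreaction included.

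The construction in Sec.~III\,C needs only a fluid energy $E_0(b)$ with $0<c_0^2<1$ and a function $\Phi(b)$. It therefore applies in general relativity, where $b=s$ and $R$ comes from the trace anomaly. It also applies to any theory whose field equations reduce to Einstein's with such a fluid.

The scope of these results should be kept in mind. Equation (\ref{sys}) is a fluid-level completion. It matches the original operator at first order in $M_*^{-2}$ and for times longer than $\tau$, and we have not derived it from a particle model. The bound (\ref{main}) holds within this system and does not include errors from using a single charge or from setting $p=\rho/3$.

We have also used the perfect-fluid form of QFMG given in \cite{Yang,YS}. The analogous prescription in $f(R,T)$ gravity has been criticized, and it is tightly constrained if applied to nonrelativistic matter today \cite{FC}. Our results hold for arbitrarily small $\alpha$, and the two couplings containing $\theta$ work even at $\alpha=0$.

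Finally, if Eq.~(\ref{b}) continues to hold for the photons, the baryon-to-photon ratio changes by about $e^{11\epsilon}$ between nucleosynthesis and recombination. The two determinations agree to better than $10\%$ \cite{Yeh}, which suggests $|\alpha|\lesssim0.01$. This is only an estimate, and a firm limit would require a joint fit in QFMG.

\end{document}
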